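\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\p}{\partial}

\title{Explicit pluriclosed deformations of Bismut flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Barbaro's theorem that compact simply-connected Bismut flat manifolds deform to pluriclosed manifolds whose complex structures are not left-invariant. The deformed structures are defined by an explicit global frame. The pluriclosed condition follows from Cartan's formula, and the loss of invariance from Liouville's theorem.
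\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $(M,J,g)$ be a Hermitian manifold with fundamental form $\omega=g(J\cdot,\cdot)$, and set $d^c=i(\bar\p-\p)$. The metric is {\em pluriclosed} if $dd^c\omega=0$. Up to sign, $d^c\omega$ is the torsion of the {\em Bismut connection} \cite{Bis}, and the structure is {\em Bismut flat} if this connection has no curvature. The compact simply-connected Bismut flat manifolds are Lie groups with a bi-invariant metric and a compatible left-invariant complex structure \cite{WYZ}. They are pluriclosed, and they are fixed points of the pluriclosed flow of \cite{ST}.

Non-invariant complex structures on compact Lie groups were constructed by Loeb--Manjar\'in--Nicolau \cite{LMN} using abelian actions, and by Ishida--Kasuya \cite{IK} using the Kuranishi space. Barbaro \cite{Bar} recently proved that every compact simply-connected Bismut flat manifold has a smooth pluriclosed deformation in which the complex structure is non-invariant for a dense set of parameters. His motivation is the search for non-flat pluriclosed metrics with vanishing Bismut Ricci form. Such metrics exist on $S^3\times S^3$ \cite{ALL}, where Podest\`a--Raffero \cite{PR} also obtained them as a smooth deformation of a flat one.

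The proof in \cite{Bar} tilts the foliation by cosets of a maximal torus $T$ inside the two-sided action of $T\times T$. It then shows that the Aeppli number $h^{1,1}_A$ stays constant, by means of cohomological models for transversely K\"ahler foliations and a family of elliptic operators. The metrics are finally supplied by a stability theorem of Cavalcanti \cite{Cav}. In this note we keep the idea of tilting the torus, but we write the metrics down. This gives the main theorem of \cite{Bar} in a slightly stronger form.

\begin{thmint}\label{th: main}
Let $G$ be a compact simply-connected Lie group of rank $r>0$ with a Bismut flat Hermitian structure $(J,g)$. There are Hermitian structures $(J_t,g_t)$ on $G$, depending smoothly on $t\in\R^{r^2}$ and with $(J_0,g_0)=(J,g)$, and an open set $0\in\U\subset\R^{r^2}$, such that
\begin{itemize}
\item[i.] for every $t\in\U\setminus\{0\}$, the manifold $(G,J_t)$ is not biholomorphic to any Lie group with a left-invariant complex structure;
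\item[ii.] for every $t$, the structure $(J_t,g_t)$ is pluriclosed.
\end{itemize}
\end{thmint}

Since $\U\setminus\{0\}$ is dense in $\U$, restricting the family to $\U$ gives Barbaro's statement. By (i) and \cite{WYZ}, the structures $J_t$ with $t\in\U\setminus\{0\}$ admit no Bismut flat metric.

The strategy is to mix the left-invariant frame of $G$ with the right-invariant vector fields of $T$ by a hyperbolic rotation, and to declare the new frame unitary. One bracket computation shows that $J_t$ is integrable. The same computation shows that $d^c\omega_t$ differs from the Cartan $3$-form by an exact form, which proves (ii). For (i), we find a non-trivial inner automorphism of $G$ that fixes the value at the identity of every holomorphic vector field. No cohomology, Hodge theory or deformation theory is needed.

Several of the ideas have earlier sources. Rotating the left and right Cartan currents into each other is the mechanism of the marginal deformations of Wess--Zumino--Witten models studied by Hassan--Sen \cite{HS}. Step 2 below is a version, in terms of differential forms, of Cavalcanti's description of pluriclosed structures by Courant-involutive isotropic bundles \cite[Section 4]{Cav}. We apply it in the trivialization of $TG\oplus T^*G$ by $\fg\oplus\fg$ described by Alekseev--Bursztyn--Meinrenken \cite{ABM}, which Hu \cite{Hu} used to obtain generalized K\"ahler structures from Lagrangian subalgebras. Step 3 exploits, as \cite{Bar} does, a complex Lie algebra of holomorphic vector fields with relatively compact flow. The argument there is modelled on the classical proof that compact connected complex Lie groups are abelian. None of the results cited in this paragraph is assumed in the proof.

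\section{Preliminaries}\label{sec: prelim}

We collect the standard facts on compact Lie groups that we use. All tensors and linear maps are extended complex-linearly, and $\iota$ denotes contraction in the first argument.

\subsection{Bismut flat manifolds}
The following two results describe the initial structure.

\begin{theo}[Theorem 1 in \cite{WYZ}]
A compact simply-connected Bismut flat manifold is holomorphically isometric to a compact semisimple Lie group with a bi-invariant metric and a compatible left-invariant complex structure.
\end{theo}

We therefore take $g$ bi-invariant and $J$ left-invariant. Statement (i) refers to all Lie groups, so it does not depend on this choice of group law. Write $\fg=T_eG$ and $\langle\cdot,\cdot\rangle=g_e$, and let $\fg^{1,0}\subset\fg_\C$ be the $i$-eigenspace of $J$.

\begin{theo}[\cite{Sam,Pit}; see also {\cite[Section 2]{LMN}}]
For a left-invariant complex structure on a compact connected semisimple Lie group $G$, there are a maximal torus $T$, with Lie algebra $\ft$, and a system of positive roots such that
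$$\fg^{1,0}=\fa\oplus\fn,$$
where $\fn$ is the sum of the positive root spaces and $\ft_\C=\fa\oplus\bar\fa$.
\end{theo}

In particular $J\ft=\ft$. The root spaces are orthogonal to $\ft$, and the Borel subalgebra $\fb=\ft_\C\oplus\fn$ satisfies
\begin{equation}\label{eq: borel}
[\fb,\fb]\subset\fn\subset\fg^{1,0}\subset\fb,\qquad \fn\subset(\ft^\perp)_\C .
\end{equation}

\subsection{Invariant vector fields and the Cartan form}
For $X\in\fg$, let $X^L$ and $X^R$ be the left- and right-invariant vector fields equal to $X$ at $e$. Their flows are $x\mapsto x\exp(sX)$ and $x\mapsto\exp(sX)x$, so both are Killing for $g$. We have $g(X^L,Y^L)=g(X^R,Y^R)=\langle X,Y\rangle$ and
\begin{equation}\label{eq: LR}
[X^L,Y^L]=[X,Y]^L,\qquad [X^R,Y^R]=-[X,Y]^R,\qquad [X^L,Y^R]=0.
\end{equation}
The {\em Cartan $3$-form} $H$ is the closed bi-invariant form given by
$$H(X^L,Y^L,Z^L)=H(X^R,Y^R,Z^R)=\langle X,[Y,Z]\rangle.$$
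The symbol $\flat$ will always denote the dual $1$-form with respect to the bi-invariant metric $g$. Evaluating on pairs of left-invariant, respectively right-invariant, fields and using \eqref{eq: LR} gives the Maurer--Cartan equations
\begin{equation}\label{eq: MC}
d(X^L)^\flat=-\iota_{X^L}H,\qquad d(X^R)^\flat=\iota_{X^R}H.
\end{equation}

\section{Pluriclosed deformations}\label{sec: main}

The parameter space is $\End(\ft)\cong\R^{r^2}$. We extend $t\in\End(\ft)$ to $\fg$ by zero on $\ft^\perp$, denote its adjoint by $t^*$, and set
$$c=\sqrt{\id+t^*t}.$$
This positive definite endomorphism of $\fg$ depends smoothly on $t$, preserves $\ft$, and is the identity on $\ft^\perp$. It satisfies
\begin{equation}\label{eq: hyp}
\langle cX,cY\rangle-\langle tX,tY\rangle=\langle X,Y\rangle\qquad\text{for all }X,Y\in\fg.
\end{equation}
The example to keep in mind is $t=\sinh s$ and $c=\cosh s$, acting as scalars on $\ft$.

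\begin{proof}[Proof of Theorem \ref{th: main}]
We construct the family and prove (ii) in Steps 0--2. We prove (i) in Steps 3 and 4.
\medskip

{\bf Step 0:} {\em Deforming the frame.}\\
For $X\in\fg$ consider the vector fields
$$\xi_X=(cX)^L+(tX)^R,\qquad \eta_X=(cX)^L-(tX)^R.$$
By \eqref{eq: hyp},
\begin{equation}\label{eq: pairing}
g(\eta_X,\xi_Y)=\langle X,Y\rangle+b(X,Y),\qquad b(X,Y):=g\big((cX)^L,(tY)^R\big)-g\big((cY)^L,(tX)^R\big).
\end{equation}
Since $b$ is skew-symmetric, $g(\eta_X,\xi_X)=|X|^2$. Hence $X\mapsto\xi_X(x)$ is an isomorphism $\fg\to T_xG$ for every $x\in G$. We can therefore define an almost Hermitian structure $(J_t,g_t)$ and a real $2$-form $B_t$ by
$$J_t\xi_X=\xi_{JX},\qquad g_t(\xi_X,\xi_Y)=\langle X,Y\rangle,\qquad B_t(\xi_X,\xi_Y)=b(X,Y).$$
These tensors depend smoothly on $t$. For $t=0$ we have $\xi_X=X^L$, so $(J_0,g_0)=(J,g)$. The $(1,0)$-bundle of $J_t$ is spanned by the fields $\xi_Z$ with $Z\in\fg^{1,0}$.
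\medskip

{\bf Step 1:} {\em Proving integrability.}\\
Let $Z,W\in\fb$ and put $N=[cZ,cW]$. Since $c$ preserves $\fb$, \eqref{eq: borel} gives $N\in\fn$, and so $cN=N$ and $tN=0$. Moreover $[tZ,tW]=0$, because $\ft$ is abelian. Thus \eqref{eq: LR} yields
\begin{equation}\label{eq: bracket}
[\xi_Z,\xi_W]=[\xi_Z,\eta_W]=N^L=\xi_N=\eta_N,\qquad\text{with }N\in\fg^{1,0}.
\end{equation}
Taking $Z,W\in\fg^{1,0}$ shows that the $(1,0)$-bundle is involutive, so $J_t$ is integrable. Taking $Z=V\in\ft$ and $W\in\fg^{1,0}$ shows that $\xi_V$ preserves this bundle, that is,
\begin{equation}\label{eq: holo}
\cL_{\xi_V}J_t=0\qquad\text{for all }V\in\ft.
\end{equation}

{\bf Step 2:} {\em Proving (ii).}\\
Let $\omega_t=g_t(J_t\cdot,\cdot)$ and $\Theta=B_t-i\omega_t$, and take $Z,W\in\fg^{1,0}$. Since $J_t\xi_Z=i\xi_Z$, equations \eqref{eq: pairing} and \eqref{eq: MC} give, respectively,
$$\iota_{\xi_Z}\Theta=B_t(\xi_Z,\cdot)+g_t(\xi_Z,\cdot)=\eta_Z^\flat,\qquad\quad d\eta_Z^\flat=-\iota_{\xi_Z}H.$$
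By Cartan's formula, $\iota_{\xi_Z}(d\Theta-H)=\cL_{\xi_Z}\Theta$. We contract with $\xi_W$ and use $\cL_{\xi_Z}g=0$ and \eqref{eq: bracket} to get
$$\iota_{\xi_W}\iota_{\xi_Z}(d\Theta-H)
=\cL_{\xi_Z}(\iota_{\xi_W}\Theta)-\iota_{[\xi_Z,\xi_W]}\Theta
=[\xi_Z,\eta_W]^\flat-\eta_N^\flat=0.$$
Hence the form $H-d\Theta=(H-dB_t)+i\,d\omega_t$ has no components of type $(3,0)$ or $(2,1)$ with respect to $J_t$. In other words, $H-dB_t$ has $(3,0)$-part zero and $(2,1)$-part $-i\p\omega_t$. As this form is real, it equals $-i\p\omega_t+i\bar\p\omega_t$. Therefore
$$d^c\omega_t=H-dB_t,$$
where $d^c$ is taken with respect to $J_t$. The right-hand side is closed, which proves (ii).
\medskip

{\bf Step 3:} {\em Constraining the holomorphic vector fields.}\\
For $V\in\ft$, the time-one flow of $\xi_V$ is
$$\phi_V(x)=\exp(tV)\,x\,\exp(cV).$$
These maps satisfy $\phi_{V+W}=\phi_V\circ\phi_W$. They preserve the bi-invariant metric $g$, and they preserve $J_t$ by \eqref{eq: holo}. Let $Y$ be a real holomorphic vector field on $(G,J_t)$, meaning that $\cL_YJ_t=0$, and consider
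$$F:(\ft,J)\longrightarrow(T_eG,J_t),\qquad F(V)=(\phi_V^*Y)_e.$$
Its differential is $dF_V(W)=(\phi_V^*[\xi_W,Y])_e$. Since $[\xi_{JW},Y]=[J_t\xi_W,Y]=J_t[\xi_W,Y]$ and $\phi_V$ preserves $J_t$, the map $F$ is holomorphic. It is also bounded, because $|F(V)|_g\leq\max_G|Y|_g$. By Liouville's theorem $F$ is constant, so
\begin{equation}\label{eq: fixed}
(\phi_V^*Y)_e=Y_e\qquad\text{for all }V\in\ft.
\end{equation}

{\bf Step 4:} {\em Proving (i).}\\
Fix a basis $\Lambda_1,\ldots,\Lambda_r$ of $\ft$ with $\exp\Lambda_j=e$ for all $j$. The map $V\mapsto(c+t)V=\xi_V(e)$ is an automorphism of $\ft$ by Step 0. Hence the vectors $V_j=(c+t)^{-1}\Lambda_j$ form a basis of $\ft$ depending continuously on $t$. Since $\exp(cV_j)=\exp(-tV_j)$, the map $\phi_{V_j}$ is conjugation by $\exp(tV_j)$.

The centre of $G$ is finite, so there is $\varepsilon>0$ such that $\exp X$ is not central whenever $0<|X|<\varepsilon$. Define the open neighbourhood of the origin
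$$\U=\{t\in\End(\ft)\;:\;|tV_j|<\varepsilon\ \text{ for }j=1,\ldots,r\}.$$
If $t\in\U\setminus\{0\}$, then $tV_j\neq0$ for some $j$. The element $a=\exp(tV_j)$ is then not central, and $\Ad_a\neq\id$ because $G$ is connected. By \eqref{eq: fixed}, every real holomorphic vector field $Y$ on $(G,J_t)$ satisfies $\Ad_aY_e=Y_e$. Thus the holomorphic vector fields do not span $T_eG$.

On a Lie group with a left-invariant complex structure, however, the right-invariant vector fields are holomorphic, as their flows are left translations, and they span every tangent space. So $(G,J_t)$ is not biholomorphic to such a group.
\end{proof}

We end by relating this family to the foliations in \cite{Bar}. On the left-invariant distribution defined by $\ft^\perp$, the structure $J_t$ agrees with $J$. Its $g_t$-orthogonal complement is spanned by the abelian algebra $\{\xi_V:V\in\ft\}$, which is the graph of $tc^{-1}$ in $\ft^L\oplus\ft^R$. The differential of $t\mapsto tc^{-1}$ at the origin is the identity, so every $r$-dimensional subspace of $\ft^L\oplus\ft^R$ near $\ft^L$ arises in this way. In particular, the family realizes all the small deformations of the torus foliation used in \cite{Bar}.

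\begin{thebibliography}{WYZ}

\bibitem[ABM]{ABM} A. Alekseev, H. Bursztyn and E. Meinrenken, {\em Pure spinors on Lie groups}, Ast\'erisque 327 (2009), 131--199.

\bibitem[ALL]{ALL} V. Apostolov, A. Lahdili and K.-H. Lee, {\em Pluriclosed 3-folds with vanishing Bismut Ricci form: General theory in the quasi-regular case}, arXiv:2601.04937.

\bibitem[Bar]{Bar} G. Barbaro, {\em Pluriclosed deformations of Bismut flat metrics}, arXiv:2609.35313.

\bibitem[Bis]{Bis} J.-M. Bismut, {\em A local index theorem for non K\"ahler manifolds}, Math. Ann. 284 (1989), 681--699.

\bibitem[Cav]{Cav} G. R. Cavalcanti, {\em Hodge theory and deformations of SKT manifolds}, arXiv:1203.0493.

\bibitem[HS]{HS} S. F. Hassan and A. Sen, {\em Marginal deformations of WZNW and coset models from $O(d,d)$ transformation}, Nuclear Phys. B 405 (1993), 143--165.

\bibitem[Hu]{Hu} S. Hu, {\em On generalized K\"ahler geometry on compact Lie groups}, arXiv:1501.00754.

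\bibitem[IK]{IK} H. Ishida and H. Kasuya, {\em Non-invariant deformations of left-invariant complex structures on compact Lie groups}, arXiv:2004.02523.

\bibitem[LMN]{LMN} J.-J. Loeb, M. Manjar\'in and M. Nicolau, {\em Complex and CR-structures on compact Lie groups associated to Abelian actions}, Ann. Global Anal. Geom. 32 (2007), 361--378.

\bibitem[Pit]{Pit} H. V. Pittie, {\em The Dolbeault-cohomology ring of a compact, even-dimensional Lie group}, Proc. Indian Acad. Sci. Math. Sci. 98 (1988), 117--152.

\bibitem[PR]{PR} F. Podest\`a and A. Raffero, {\em New inhomogeneous Bismut Hermitian-Einstein threefolds with large symmetry group}, arXiv:2610.37102.

\bibitem[Sam]{Sam} H. Samelson, {\em A class of complex-analytic manifolds}, Portugal. Math. 12 (1953), 129--132.

\bibitem[ST]{ST} J. Streets and G. Tian, {\em A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. IMRN (2010), no. 16, 3101--3133.

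\bibitem[WYZ]{WYZ} Q. Wang, B. Yang and F. Zheng, {\em On Bismut flat manifolds}, Trans. Amer. Math. Soc. 373 (2020), 5747--5772.

\end{thebibliography}

\end{document}
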